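\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{assumption}{Standing assumption}
\numberwithin{equation}{section}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\Vert #1\Vert}
\newcommand{\tom}{\overset{\mu}{\to}}

\begin{document}

\title[Nonlinear order preserving forms]{The Hopf decomposition and criticality theory for nonlinear order preserving forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

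\begin{abstract}
We prove that every symmetric nonlinear order preserving form has an extended form and is the direct sum of a critical and a subcritical form. As a consequence, criticality and subcriticality can be characterized, and form a dichotomy in the irreducible case, without the Markov property and without any $\Delta_2$-condition. We also obtain a sharp Hardy inequality, a criterion for the finiteness of the Green operator of a nonlinear Dirichlet form on $L^1$, and an irreducible quadratic form without nontrivial excessive functions.
\end{abstract}

\maketitle

\section{Introduction}

A classical Dirichlet form divides its state space into a recurrent and a transient part. On the first the Green operator only takes the values $0$ and $\infty$, on the second a weighted Hardy inequality holds, and the form is the direct sum of its restrictions to the two parts. This is the Hopf decomposition, see \cite[Sections~1.5 and~1.6]{FOT}. Its usual proof rests on Hopf's maximal ergodic inequality, and thereby on linearity and on the Markov property. We show that neither is needed.

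Our objects are the symmetric lower semicontinuous convex functionals on $L^2$ whose resolvents preserve order. If the resolvents are also $L^\infty$-contractive, these are the nonlinear Dirichlet forms of Cipriani and Grillo \cite{CG03}, which go back to B\'enilan and Picard \cite{BP79}. Recent work on them concerns contraction properties \cite{BH24,Puc25}, capacities and Sobolev inequalities \cite{Cla23,CC26}, and locality and invariance \cite{BDS25}.

A criticality theory in this generality was initiated by Schmidt and Zimmermann \cite{SZ25}, following the theory for quadratic forms \cite{Sch22} and for $p$-Laplace type operators \cite{PT07,Fis23}. They construct the extended form of a nonlinear Dirichlet form. Under the weak $\Delta_2$-condition, which asks that $\cE(f_n)\to0$ implies $\cE(2f_n)\to 0$, they then characterize criticality and subcriticality of nonlinear Dirichlet forms and prove a dichotomy for irreducible ones \cite[Theorems~3.5, 4.16, 4.17 and Corollary~4.18]{SZ25}. To our knowledge these are the most general results of this kind so far. They leave open whether the extended form exists for all order preserving forms, and what becomes of the consequences of Hopf's inequality for the Green operator \cite[Remarks~3.7(c) and~4.20]{SZ25}.

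We first show that the extended form always exists; for this even convexity and symmetry are superfluous (Theorem~\ref{thm:fatou}). Our main result is a Hopf decomposition for arbitrary nonlinear order preserving forms (Theorem~\ref{thm:hopf}). It gives characterizations of subcriticality and criticality (Theorems~\ref{thm:subcritical} and~\ref{thm:critical}) and the dichotomy (Corollary~\ref{cor:dichotomy}). For nonlinear Dirichlet forms these contain the corresponding results of \cite{SZ25} with the weak $\Delta_2$-condition removed.

Three further results complete the picture. We prove a sharp Hardy inequality for the form itself and compute the best constant in the Hardy inequality for its Luxemburg seminorm, which \cite{SZ25} determines up to a factor $2$ (Theorem~\ref{thm:hardy}). For nonlinear Dirichlet forms we show that the set on which the Green operator of an integrable function is infinite solves a problem of isoperimetric type. This decides exactly when the Green operator is finite on all of $L^1_+$ (Theorem~\ref{thm:blowup} and Corollary~\ref{cor:L1}). Finally, irreducible critical forms have a ground state under a compactness condition (Theorem~\ref{thm:ground state}), but not in general (Proposition~\ref{prop:example}). Our counterexample is quadratic. It realizes the third case of Schmidt's trichotomy for irreducible quadratic forms, for which \cite{Sch22} records that no example was available.

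As in \cite{SZ25}, we use the Luxemburg seminorm, which Claus brought into the subject \cite{Cla23}. The role of the constant function $1$ is taken over by sequences that tend to $0$ in this seminorm and to $\infty$ pointwise. For quadratic forms this point of view appears in \cite{Sch22}. We produce such sequences by a separation argument of Yan \cite{Yan80}, and the key step is that each of them forces the form to split (Lemma~\ref{lem:splitting}).

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:extended} treats the extended form. Section~\ref{sec:criticality} contains the criticality theory. The examples in Section~\ref{sec:examples} illustrate the scope of the results and the need for the remaining hypotheses.

\section{Order preserving forms, resolvents and the Green operator}\label{sec:prelim}

Let $(X,\mathfrak A,\mu)$ be a $\sigma$-finite measure space with $\mu\neq0$, and fix a probability measure $\nu=\varrho\mu$ with $\varrho>0$. All sets are measurable, and relations between sets or functions are meant up to null sets. The space $L^0(\mu)$ of real-valued measurable functions carries the complete metrizable topology of local convergence in measure. This convergence is written $f_n\tom f$ and is the same as convergence in $\nu$-probability. We denote by $L^p_+(\mu)$ the nonnegative functions in $L^p(\mu)$ and by $L^+(\mu)$ the $[0,\infty]$-valued measurable functions. The norm and inner product of $L^2(\mu)$ are $\av{\cdot}$ and $\as{\cdot,\cdot}$. We use $A^c=X\setminus A$ and $0\cdot\infty=0$.

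\begin{definition}[Order preserving forms and Dirichlet forms]
A functional $\cE\colon L^2(\mu)\to[0,\infty]$ is {\em submodular} if
\begin{equation}\label{eq:submodular}
\cE(f\wedge g)+\cE(f\vee g)\le\cE(f)+\cE(g)
\end{equation}
for all $f,g$. It is a {\em nonlinear order preserving form} if it is submodular, lower semicontinuous, convex, symmetric (i.e.\ $\cE(-f)=\cE(f)$) and satisfies $\cE(0)=0$. Such a form is a {\em nonlinear Dirichlet form} if
\begin{equation}\label{eq:BD2}
\cE(f+Cg)+\cE(f-Cg)\le\cE(f+g)+\cE(f-g)
\end{equation}
for all $f,g$ and all normal contractions $C$, i.e.\ all $1$-Lipschitz $C\colon\R\to\R$ with $C(0)=0$.
\end{definition}

These are the notions of \cite[Definition~2.1 and Proposition~2.3]{SZ25}, with the standing assumptions of that paper (symmetry and $\cE(0)=0$) built in.

\begin{assumption}
Unless stated otherwise, $\cE$ is an arbitrary nonlinear order preserving form.
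\end{assumption}

We recall the following facts from \cite[Section~2]{SZ25}. For $\alpha>0$ and $g\in L^2(\mu)$ the {\em resolvent} $u=G_\alpha g$ is the unique minimizer of
\begin{equation}\label{eq:minimization}
v\mapsto\cE(v)+\frac\alpha2\av{v}^2-\as{g,v}.
\end{equation}
It has finite energy and satisfies
\begin{equation}\label{eq:subgradient}
\cE(v)\ge\cE(u)+\as{g-\alpha u,v-u},\qquad v\in L^2(\mu).
\end{equation}
The map $G_\alpha$ is continuous and order preserving with $G_\alpha0=0$, and for $g\ge0$ the function $G_\alpha g$ increases as $\alpha$ decreases. The {\em Green operator} is the order preserving map $G\colon L^+(\mu)\to L^+(\mu)$ determined by
\begin{equation}\label{eq:green}
G_{1/n}g_n\nearrow Gg\quad\text{whenever }g_n\in L^2_+(\mu)\text{ and }g_n\nearrow g.
\end{equation}

\begin{definition}[Criticality and subcriticality, \cite{SZ25}]
The form $\cE$ is {\em subcritical} if $Gg<\infty$ for some strictly positive $g\in L^0(\mu)$. It is {\em critical} if $Gg=\infty$ on $\{g>0\}$ for all $g\in L^1_+(\mu)$.
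\end{definition}

\section{The extended form}\label{sec:extended}

The existence of the extended form is a consequence of submodularity alone.

\begin{theorem}[Fatou property]\label{thm:fatou}
Let $\cF\colon L^2(\mu)\to[0,\infty]$ be lower semicontinuous and submodular. If $f_n,f\in L^2(\mu)$ and $f_n\tom f$, then
$$\cF(f)\le\liminf_{n\to\infty}\cF(f_n).$$
\end{theorem}

\begin{proof}
Passing to a subsequence, we may assume that $f_n\to f$ a.e., that $\cF(f_n)\to L<\infty$ and that $\cF(f_n)\le K<\infty$ for all $n$.

{\em Step 1: $\cF(f)<\infty$.} The median $m(a,b,c)=(a\wedge b)\vee(a\wedge c)\vee(b\wedge c)$ lies between any two of its arguments. By dominated convergence, in $L^2(\mu)$ we have
$$\lim_{k\to\infty}m(f_1,f_n,f_k)=m(f_1,f_n,f),\qquad\lim_{n\to\infty}m(f_1,f_n,f)=f.$$
Since $\cF\geq 0$, submodularity gives $\cF(m(f_1,f_n,f_k))\le6K$. Hence $\cF(f)\le6K$.

{\em Step 2: One-sided approximation.} Let $I=\inf\{\cF(g)\mid g\ge f\}$, which is finite by Step~1. Given $\varepsilon>0$, choose $g\in L^2(\mu)$ with $g\ge f$ and $\cF(g)\le I+\varepsilon$. For $u_n=f_n\vee f$ we have $u_n\vee g\ge f$ and so
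$$\cF(u_n\wedge g)+I\le\cF(u_n\wedge g)+\cF(u_n\vee g)\le\cF(u_n)+I+\varepsilon.$$
As $f\le u_n\wedge g\le g$, we have $u_n\wedge g\to f$ in $L^2(\mu)$. Lower semicontinuity and $\varepsilon\to0$ yield $\cF(f)\le\liminf_n\cF(f_n\vee f)$. The same argument for $\cF(-\,\cdot)$ shows $\cF(f)\le\liminf_n\cF(f_n\wedge f)$.

{\em Step 3.} Adding these inequalities gives
$$2\cF(f)\le\liminf_{n\to\infty}\big(\cF(f_n\vee f)+\cF(f_n\wedge f)\big)\le L+\cF(f),$$
and by Step~1 we may subtract $\cF(f)$.
\end{proof}

The {\em extended form} $\cE_e\colon L^0(\mu)\to[0,\infty]$ is defined by
$$\cE_e(f)=\inf\Big\{\liminf_{n\to\infty}\cE(f_n)\;\Big|\;f_n\in L^2(\mu),\ f_n\tom f\Big\}.$$
By a diagonal argument $\cE_e$ is lower semicontinuous on $L^0(\mu)$, and each $f\in L^0(\mu)$ has a {\em recovery sequence}, i.e.\ a sequence $(f_n)$ in $L^2(\mu)$ with $f_n\to f$ a.e.\ and $\cE(f_n)\to\cE_e(f)$.

\begin{corollary}[Existence of the extended form]\label{cor:extended}
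We have $\cE_e=\cE$ on $L^2(\mu)$. The functional $\cE_e$ is convex and symmetric, and it satisfies \eqref{eq:submodular} and $\cE_e(|f|)\le\cE_e(f)$ on $L^0(\mu)$. If $\cE$ is a nonlinear Dirichlet form, then $\cE_e$ satisfies \eqref{eq:BD2} on $L^0(\mu)$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:fatou}. Convexity, symmetry, \eqref{eq:submodular} and \eqref{eq:BD2} carry over by taking recovery sequences for the arguments on the right side of the respective inequality and using lower semicontinuity on the left. For $\cE_e(|f|)\le\cE_e(f)$ take $g=-f$ in \eqref{eq:submodular}.
\end{proof}

\begin{remark}
For quadratic forms Theorem~\ref{thm:fatou} is due to Schmuland \cite{Schmu}, and for nonlinear Dirichlet forms it is \cite[Theorem~3.5(B)]{SZ25}. Step~1 is a variant of the argument for \cite[Proposition~3.9(a)]{SZ25}. Step~2 takes the place of the $h$-transforms that are used in the quadratic case. A lower bound on $\cF$ is needed, as linear functionals show.
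\end{remark}

The {\em Luxemburg seminorm} of $f\in L^0(\mu)$ is
$$\av{f}_L=\inf\{\lambda>0\mid\cE_e(f/\lambda)\le1\}\in[0,\infty].$$
It is a seminorm on the {\em extended modular space} $M(\cE_e)=\{f\in L^0(\mu)\mid\av{f}_L<\infty\}$, and $\ker\av{\cdot}_L$ always denotes its kernel in this space. In \cite{SZ25} it is written $\av{\cdot}_{L_e}$; by Corollary~\ref{cor:extended} it agrees on $L^2(\mu)$ with the Luxemburg seminorm of $\cE$.

We use the following elementary properties without comment. We have $\av{f}_L\le1$ if and only if $\cE_e(f)\le1$, so $\av{\cdot}_L$ is lower semicontinuous on $L^0(\mu)$. By convexity, $\av{f}_L\le1\vee\cE_e(f)$, and $\av{f}_L\le1$ implies $\cE_e(f)\le\av{f}_L$. Moreover, $\av{f_\pm}_L\le\av{f}_L$. If $\cE$ is a nonlinear Dirichlet form, then $\av{Cf}_L\le\av{f}_L$ for all normal contractions $C$, because $C(\lambda\,\cdot)/\lambda$ is again a normal contraction.

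\section{Criticality theory}\label{sec:criticality}

\subsection{The Green operator and Hardy inequalities}

The next inequality expresses that $Gg$ is a supersolution. It requires no finiteness of $Gg$.

\begin{proposition}\label{prop:super}
For all $g\in L^+(\mu)$ and $f\in L^0(\mu)$ we have
$$\cE_e(f\wedge Gg)+\int_X(f-Gg)_+\,g\,d\mu\le\cE_e(f).$$
\end{proposition}

\begin{proof}
First let $f\in L^2(\mu)$. Choose $g_n\in L^2_+(\mu)$ with $g_n\nearrow g$ and put $u_n=G_{1/n}g_n$. By \eqref{eq:subgradient} and $u_n(f-u_n)_+\le f^2$ we have
$$\cE(f\vee u_n)\ge\cE(u_n)+\as{g_n,(f-u_n)_+}-\tfrac1n\av{f}^2.$$
Together with \eqref{eq:submodular}, $\cE(u_n)<\infty$ and $u_n\le Gg$ this gives
$$\cE(f\wedge u_n)+\int_X(f-Gg)_+\,g_n\,d\mu\le\cE(f)+\tfrac1n\av{f}^2.$$
Now let $n\to\infty$, using lower semicontinuity and monotone convergence. For $f\in L^0(\mu)$ apply the result to a recovery sequence and use lower semicontinuity and Fatou's lemma.
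\end{proof}

For $w\in L^+(\mu)$ let
$$H(w)=\sup\Big\{\int_X|f|w\,d\mu\;\Big|\;f\in L^2(\mu),\ \cE(f)\le1\Big\}.$$
We call $w$ a {\em Hardy weight} if $H(w)<\infty$. Then $\int_X|f|w\,d\mu\le H(w)(1\vee\cE(f))$ on $L^2(\mu)$ whenever $\cE(f)<\infty$. Recovery sequences, Fatou's lemma and scaling show that $H(w)$ is the best constant in
\begin{equation}\label{eq:L1hardy}
\int_X|f|w\,d\mu\le H(w)\av{f}_L,\qquad f\in M(\cE_e).
\end{equation}

\begin{theorem}[Sharp Hardy inequality]\label{thm:hardy}
Let $w\in L^+(\mu)$.
\begin{enumerate}[(a)]
\item For all $f\in L^0(\mu)$ we have
$$\int_0^\infty\int_X\big(|f|-G(sw)\big)_+\,w\,d\mu\,ds\le\cE_e(f).$$
\item Equality holds for $f=G(tw)$, $t>0$, whenever this function is finite and $\int_XwG(tw)\,d\mu<\infty$.
\item With $\Lambda(t)=\int_0^t\int_XwG(sw)\,d\mu\,ds$ we have
$$H(w)=\inf_{t>0}\frac{1+\Lambda(t)}{t}.$$
In particular, $w$ is a Hardy weight if and only if $\int_XwG(tw)\,d\mu<\infty$ for some $t>0$.
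\end{enumerate}
\end{theorem}

\begin{proof}
(a): We may assume $f\ge0$ and $\cE_e(f)<\infty$. The inner integral is a decreasing function $\psi(s)$ of $s$. Fix $\delta>0$ and $N\in\N$. Put $f_k=f\wedge G(k\delta w)$ for $1\le k\le N$ and $f_{N+1}=f$. By Proposition~\ref{prop:super} all $f_k$ have finite energy. Since $f_{k+1}\wedge G(k\delta w)=f_k$, the same proposition gives
$$k\delta\int_X(f_{k+1}-f_k)w\,d\mu\le\cE_e(f_{k+1})-\cE_e(f_k),\qquad 1\le k\le N.$$
We sum over $k$ and use $\sum_{k=1}^Nk(f_{k+1}-f_k)=\sum_{k=1}^N(f-f_k)$ to obtain
$$\int_\delta^{(N+1)\delta}\psi(s)\,ds\le\delta\sum_{k=1}^N\psi(k\delta)\le\cE_e(f).$$
It remains to let $N\to\infty$ and then $\delta\to0$.

(b): Choose $w_n\in L^2_+(\mu)$ with $w_n\nearrow w$ and put $u_n(s)=G_{1/n}(sw_n)$. The function
$$m_n(s)=\max_{v\in L^2(\mu)}\Big(s\as{w_n,v}-\cE(v)-\frac1{2n}\av{v}^2\Big)$$
is finite and convex on $\R$ with $m_n(0)=0$. The maximum is attained at $u_n(s)$, so $\as{w_n,u_n(s)}$ is a subgradient of $m_n$ at $s$. Hence
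\begin{equation}\label{eq:envelope}
\int_0^t\as{w_n,u_n(s)}\,ds=m_n(t)\le t\as{w_n,u_n(t)}-\cE(u_n(t)).
\end{equation}
By \eqref{eq:green} the left side increases to $\Lambda(t)$. Under the assumptions of (b), lower semicontinuity yields $\cE_e(G(tw))\le t\int_XwG(tw)\,d\mu-\Lambda(t)$. The right side of this estimate is the double integral in (a) for $f=G(tw)$.

(c): From (a) and $|f|\le G(sw)+(|f|-G(sw))_+$ we get $t\int_X|f|w\,d\mu\le\Lambda(t)+\cE(f)$, which proves ``$\le$''. For the converse assume $H(w)<\infty$. The function
$$r\mapsto\sup\Big\{\int_Xfw\,d\mu\;\Big|\;f\in L^2_+(\mu),\ \cE(f)\le r\Big\}$$
is finite, increasing and concave on $[0,\infty)$ and equals $H(w)$ at $r=1$. Let $\kappa\ge0$ be a supergradient at $1$. Then $\int_Xfw\,d\mu\le H(w)+\kappa(\cE(f)-1)$ for all $f\in L^2_+(\mu)$ of finite energy. If $1/t>\kappa$, we insert this into \eqref{eq:envelope} and find $\Lambda(t)\le t(H(w)-\kappa)$. Thus $(1+\Lambda(t))/t\le H(w)+1/t-\kappa$, and we let $1/t\searrow\kappa$.
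\end{proof}

\begin{corollary}[Homogeneous forms]\label{cor:homogeneous}
Let $1<p<\infty$ and assume $\cE(cf)=c^p\cE(f)$ for all $c>0$ and $f\in L^2(\mu)$. Then, with $0^{1-p}=\infty$,
$$\frac1p\int_X|f|^p\,w\,(Gw)^{1-p}\,d\mu\le\cE_e(f),\qquad f\in L^0(\mu),\ w\in L^+(\mu).$$
\end{corollary}

\begin{proof}
Rescaling \eqref{eq:minimization} gives $G_\alpha(c^{p-1}g)=c\,G_{\alpha c^{2-p}}g$, and hence $G(sw)=s^{1/(p-1)}Gw$. Now use Theorem~\ref{thm:hardy}(a) and $\int_0^\infty(a-s^{1/(p-1)}b)_+\,ds=a^pb^{1-p}/p$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:homogeneous} is the familiar Hardy inequality associated with a positive supersolution, see \cite{Fit00} for Dirichlet forms and \cite{AH98} for the $p$-Laplacian. Theorem~\ref{thm:hardy}(a) is its counterpart without homogeneity. The formula in (c) is an instance of Amemiya's formula for dual norms, with the convex conjugate expressed through $G$. It sharpens \cite[Corollary~4.3]{SZ25}. The last sentence of (c) also follows from \cite[Proposition~4.2]{SZ25}.
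\end{remark}

\subsection{Null sequences and the Hopf decomposition}

\begin{definition}[Null sequences and splitting sets]
A sequence $(e_n)$ in $L^0_+(\mu)$ is a {\em null sequence for} $A\subseteq X$ if $\av{e_n}_L\to0$, $e_n\to\infty$ a.e.\ on $A$ and $e_n\to0$ a.e.\ on $A^c$. The set $A$ {\em splits} $\cE$ if
$$\cE_e(f)=\cE_e(1_Af)+\cE_e(1_{A^c}f),\qquad f\in L^0(\mu).$$
\end{definition}

If $A$ splits $\cE$, then \eqref{eq:minimization} decouples into separate problems for $1_Av$ and $1_{A^c}v$. Hence $G_\alpha(1_Ag)=1_AG_\alpha g$, and so
\begin{equation}\label{eq:commute}
G(1_Ag)=1_AGg,\qquad g\in L^+(\mu).
\end{equation}

\begin{lemma}[Splitting lemma]\label{lem:splitting}
Every set that has a null sequence splits $\cE$.
\end{lemma}

\begin{proof}
Let $(e_n)$ be a null sequence for $A$. Choose $\delta_n>\av{e_n}_L$ with $\delta_n\to0$ (dropping finitely many terms if necessary) and put $\lambda_n=1/(1+\delta_n)$. For $u\in L^0(\mu)$ and $|t|\le1$ we have $\lambda_n(u+te_n)=\lambda_nu+(1-\lambda_n)te_n/\delta_n$. Convexity and symmetry therefore give
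\begin{equation}\label{eq:shift}
\cE_e(\lambda_n(u+te_n))\le\cE_e(u)+\delta_n.
\end{equation}
For $f,g\in L^0(\mu)$ let $p_n=(f+e_n)\wedge g$ and $q_n=(f+e_n)\vee g$. We apply \eqref{eq:shift} with $u=\lambda_nq_n$ and $t=-\lambda_n$, then submodularity, and then \eqref{eq:shift} with $u=f$ and $t=1$:
\begin{align*}
\cE_e(\lambda_np_n)+\cE_e(\lambda_n^2(q_n-e_n))&\le\cE_e(\lambda_np_n)+\cE_e(\lambda_nq_n)+\delta_n\\
&\le\cE_e(\lambda_n(f+e_n))+\cE_e(\lambda_ng)+\delta_n\\
&\le\cE_e(f)+\cE_e(g)+2\delta_n.
\end{align*}
Almost everywhere we have
$$p_n\to1_Ag+1_{A^c}(f\wedge g),\qquad q_n-e_n=f\vee(g-e_n)\to1_Af+1_{A^c}(f\vee g).$$
Write $F(a,b)=\cE_e(1_Aa+1_{A^c}b)$. By lower semicontinuity we have shown
\begin{equation}\label{eq:exchange}
F(a',b\wedge b')+F(a,b\vee b')\le F(a,b)+F(a',b')
\end{equation}
for all $a,a',b,b'\in L^0(\mu)$. If $b\le b'$, interchanging $a$ and $a'$ reverses this inequality. Taking $a'=0$ we obtain
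$$F(0,b)+F(a,b')=F(a,b)+F(0,b')\qquad\text{for }b\le b'.$$
For arbitrary $b$ we use this for the pairs $0\le b_+$ and $b\le b_+$. The first gives $F(a,b_+)=F(a,0)+F(0,b_+)$, and then the second gives
$$F(0,b)+F(a,0)+F(0,b_+)=F(a,b)+F(0,b_+).$$
If $F(0,b_+)<\infty$, we conclude $F(a,b)=F(a,0)+F(0,b)$, which is the claim. Otherwise note that \eqref{eq:exchange}, with the pair $(a,b)$ replaced by $(0,0)$ and $b'$ by $b$, implies $F(0,b_+)\le F(a',b)$ for every $a'$. So $F(a,b)=F(0,b)=\infty$, and the claim holds as well.
\end{proof}

We can now prove the main result.

\begin{theorem}[Hopf decomposition]\label{thm:hopf}
Let $\cE$ be a nonlinear order preserving form. There is a partition $X=X_s\cup X_c$, unique up to null sets, with the following properties.
\begin{enumerate}[(a)]
\item There is a Hardy weight $w\in L^1(\mu)\cap L^\infty(\mu)$ with $\{w>0\}=X_s$ and $Gw<\infty$. Every Hardy weight vanishes on $X_c$.
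\item $X_c$ has a null sequence in $L^2(\mu)$, and $X_c$ contains every set that has a null sequence.
\item $\cE_e(f)=\cE_e(1_{X_s}f)+\cE_e(1_{X_c}f)$ for all $f\in L^0(\mu)$.
\item For every $g\in L^+(\mu)$ we have $Gg\in\{0,\infty\}$ on $X_c$ and $Gg=\infty$ on $X_c\cap\{g>0\}$.
\end{enumerate}
If $\cE$ is a nonlinear Dirichlet form, then moreover $\av{1_{X_c}}_L=0$.
\end{theorem}

\begin{proof}
{\em Step 1: The partition.} The set $\mathcal W=\{w\mid0\le w\le\varrho\wedge1,\ H(w)\le1\}$ contains $0$ and is stable under countable convex combinations. Hence it has an element $w$ for which $\nu(\{w>0\})$ is maximal. Put $X_s=\{w>0\}$ and $X_c=X\setminus X_s$. If $w'$ is any Hardy weight, then $(w'\wedge\varrho\wedge1)/(1+H(w'))\in\mathcal W$. Averaging this function with $w$ and using maximality shows $w'=0$ on $X_c$.

{\em Step 2: Proof of (b).} Consider the convex set
$$S=\{u\in L^2(\nu)\mid u\le f\text{ for some }f\in L^2_+(\mu)\text{ with }\cE(f)\le1\}.$$
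We claim that for each $r>0$ the function $r1_{X_c}$ lies in the $L^2(\nu)$-closure of $S$. If not, there is $\psi\in L^2(\nu)$ with
$$\sigma:=\sup_{u\in S}\int_X\psi u\,d\nu<r\int_{X_c}\psi\,d\nu.$$
As $S$ contains $-L^2_+(\nu)$, we have $\psi\ge0$ and $\sigma\ge0$. If $\cE(f)\le1$, then $|f|\wedge k\in S$ for all $k\in\N$, so monotone convergence gives $H(\psi\varrho)\le\sigma$. By Step~1 we have $\psi=0$ on $X_c$, and therefore $\sigma<0$. This contradiction proves the claim.

Applying it with $r=2n^3$, we find $f_n\in L^2_+(\mu)$ with
$$\cE(f_n)\le1\quad\text{and}\quad\nu(X_c\cap\{f_n<n^3\})\le2^{-n}.$$
Let $e_n=f_n/n^2$. Then $\av{e_n}_L\le n^{-2}$, and $e_n\to\infty$ a.e.\ on $X_c$ by the Borel--Cantelli lemma. By \eqref{eq:L1hardy} we have $\sum_n\int_Xe_nw\,d\mu<\infty$, so $e_n\to0$ a.e.\ on $X_s$. Thus $(e_n)$ is a null sequence for $X_c$. If $A$ is any set with a null sequence, then \eqref{eq:L1hardy} and Fatou's lemma give $w=0$ on $A$. This proves (b), which in turn implies uniqueness.

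{\em Step 3: Proof of (c) and (a).} Assertion (c) follows from (b) and Lemma~\ref{lem:splitting}. By Theorem~\ref{thm:hardy}(c) there is $t>0$ with $G(tw)<\infty$ on $X_s$, and $G(tw)=0$ on $X_c$ by \eqref{eq:commute}. So $tw$ has the properties required in (a).

{\em Step 4: Proof of (d).} With $f_n$ from Step~2, Proposition~\ref{prop:super} gives
$$\cE_e(f_n\wedge Gg)+\int_X(f_n-Gg)_+\,g\,d\mu\le1.$$
Let $A=X_c\cap\{Gg=\infty\}$. Since $f_n\to\infty$ on $X_c$, Fatou's lemma shows $g=0$ on $X_c\setminus A$. The functions $n^{-2}(f_n\wedge Gg)=e_n\wedge n^{-2}Gg$ have Luxemburg seminorm at most $n^{-2}$. They equal $e_n$ on $A$ and tend to $0$ both on $X_s$ and on $\{Gg<\infty\}$. So they form a null sequence for $A$, and $A$ splits $\cE$. Using \eqref{eq:commute} twice we obtain
$$1_{X_c}Gg=G(1_{X_c}g)=G(1_Ag)=1_AGg,$$
that is, $Gg=0$ on $X_c\setminus A$.

Finally, for a nonlinear Dirichlet form we have $\av{e_n\wedge1}_L\le\av{e_n}_L\to0$ and $e_n\wedge1\to1_{X_c}$ a.e. Hence $\av{1_{X_c}}_L=0$.
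\end{proof}

\begin{remark}
Steps~1 and~2 use the exhaustion and separation argument of Yan \cite{Yan80}. The resulting partition corresponds to the decomposition of a convex subset of $L^0_+$ into a bounded and a hereditarily unbounded part by Brannath and Schachermayer \cite{BS99}. Submodularity enters through Proposition~\ref{prop:super} and Lemma~\ref{lem:splitting}, which show that the form and its Green operator respect this partition.
\end{remark}

\subsection{Criticality and subcriticality}

\begin{theorem}[Characterization of subcriticality]\label{thm:subcritical}
For a nonlinear order preserving form $\cE$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\cE$ is subcritical.
\item $\mu(X_c)=0$.
\item There is a strictly positive Hardy weight.
\item The inclusion of $(M(\cE_e),\av{\cdot}_L)$ into $L^0(\mu)$ is continuous.
\item $(M(\cE_e),\av{\cdot}_L)$ is a Banach space.
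\end{enumerate}
If $\cE$ is a nonlinear Dirichlet form, they are also equivalent to
\begin{enumerate}[(i)]\setcounter{enumi}{5}
\item $\ker\av{\cdot}_L=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i) $\Rightarrow$ (ii) and (iv) $\Rightarrow$ (ii) follow from parts (d) and (b) of Theorem~\ref{thm:hopf}, respectively. By part (a), (ii) implies (i) and (iii), and (iii) $\Rightarrow$ (iv) follows from \eqref{eq:L1hardy}.

(iv) $\Leftrightarrow$ (v): We repeat the argument of \cite[Appendix~A]{SZ25}. Under (iv) the seminorm is a norm and each Cauchy sequence $(f_n)$ has a limit $f$ in $L^0(\mu)$. Then $\av{f-f_n}_L\le\liminf_k\av{f_k-f_n}_L\to0$, which gives (v). Conversely, assume (v). If $\av{f_n-f}_L\to0$ and $f_n\tom g$, lower semicontinuity gives $\av{g-f}_L=0$, so $f=g$. The closed graph theorem for complete metrizable topological vector spaces yields (iv).

Clearly (v) implies (vi). For nonlinear Dirichlet forms (vi) implies (ii) because $\av{1_{X_c}}_L=0$.
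\end{proof}

\begin{theorem}[Characterization of criticality]\label{thm:critical}
For a nonlinear order preserving form $\cE$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\cE$ is critical.
\item $\mu(X_s)=0$.
\item The only Hardy weight is $0$.
\item There are $e_n\in L^2_+(\mu)$ with $e_n\to\infty$ a.e.\ and $\av{e_n}_L\to0$.
\item For every $g\in L^+(\mu)$ we have $Gg\in\{0,\infty\}$ a.e.\ and $Gg=\infty$ on $\{g>0\}$.
\end{enumerate}
If $\cE$ is a nonlinear Dirichlet form, they are also equivalent to each of
\begin{enumerate}[(i)]\setcounter{enumi}{5}
\item There are $e_n\in L^2(\mu)$ with $0\le e_n\le1$, $e_n\tom1$ and $\av{e_n}_L\to0$.
\item $\av{1}_L=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) of Theorem~\ref{thm:hopf} gives (i) $\Rightarrow$ (ii) $\Leftrightarrow$ (iii), part (b) gives (ii) $\Leftrightarrow$ (iv), and part (d) gives (ii) $\Rightarrow$ (v). The implication (v) $\Rightarrow$ (i) is trivial. For nonlinear Dirichlet forms, (iv) implies (vi) by passing to $e_n\wedge1$, and (vi) implies (vii) by lower semicontinuity. Under (vii) the constant functions $n$ form a null sequence for $X$, so (ii) holds.
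\end{proof}

Following \cite{SZ25}, a set $A$ is {\em invariant} if $\cE(1_Af)\le\cE(f)$ for all $f\in L^2(\mu)$, and $\cE$ is {\em irreducible} if all invariant sets are null or co-null. We call $\cE$ {\em indecomposable} if all sets that split $\cE$ are null or co-null. Splitting sets are invariant, so irreducible forms are indecomposable. Related notions of invariance are studied in \cite{BDS25}.

\begin{corollary}[Dichotomy]\label{cor:dichotomy}
An indecomposable, and in particular an irreducible, nonlinear order preserving form is either critical or subcritical.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:hopf}(c), exactly one of $X_s$ and $X_c$ is a null set.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item For nonlinear Dirichlet forms, \cite[Theorem~4.8]{SZ25} shows without any $\Delta_2$-condition that triviality of $\ker\av{\cdot}_L$ is equivalent to a weak Hardy inequality. So \cite[Theorems~4.16, 4.17 and Corollary~4.18]{SZ25} hold for all nonlinear Dirichlet forms.
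\item Theorem~\ref{thm:critical}(v) shows that the zero-infinity law discussed in \cite[Remark~4.20(b)]{SZ25} holds for all critical forms. By itself it does not imply criticality, see Example~\ref{ex:one point}.
\item The dichotomy fails without symmetry, see Example~\ref{ex:two points}.
\end{enumerate}
\end{remark}

A {\em ground state} is a strictly positive element of $\ker\av{\cdot}_L$. Outside the Markovian case we obtain one from the following condition.
\begin{itemize}
\item[(K)] For each $g\in L^2_+(\mu)$ the set $\{f\mid0\le f\le g,\ \cE(f)\le1\}$ is relatively compact in $L^2(\mu)$.
\end{itemize}
It always holds if $X$ is countable, since order intervals are then compact. On open subsets of $\R^d$ it holds by Rellich's theorem whenever these sets are bounded in $W^{1,1}_{\rm loc}$.

\begin{theorem}[Ground state alternative]\label{thm:ground state}
Let $\cE$ be indecomposable.
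\begin{enumerate}[(a)]
\item If $\ker\av{\cdot}_L\ne\{0\}$, then $\cE$ is critical and $\ker\av{\cdot}_L$ is spanned by a ground state.
\item If $\cE$ satisfies {\rm (K)} or is a nonlinear Dirichlet form, then either $\cE$ is subcritical or it has a ground state.
\end{enumerate}
\end{theorem}

\begin{proof}
(a): If $\av{h}_L=0$, then $(nh_\pm)$ is a null sequence for $\{\pm h>0\}$. By Lemma~\ref{lem:splitting} both sets are null or co-null. So a nontrivial kernel contains some $h>0$, and then $X_c=X$. For any other $h'$ in the kernel, all the sets $\{h'-th>0\}$, $t\in\R$, are null or co-null. Hence $h'/h$ is constant.

(b): By Corollary~\ref{cor:dichotomy}, Theorem~\ref{thm:critical} and (a), it suffices to show that a critical form with (K) has nontrivial kernel. Let $\theta(t)=t/(1+t)$ with $\theta(\infty)=1$, and let $(e_n)$ be as in Theorem~\ref{thm:critical}(iv). We may assume $\cE(e_n)\le1/2$ and $\int_X\theta(e_n)\,d\nu>1/2$ for all $n$. Choose $t_n\in(0,1)$ such that $h_n=t_ne_n$ satisfies $\int_X\theta(h_n)\,d\nu=1/2$. Then $\av{h_n}_L\to0$ and $\cE(h_n\wedge e_k)\le1$ for all $n,k$.

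By (K) and a diagonal argument we may assume that $(h_n\wedge e_k)_n$ converges a.e.\ for each $k$. Since $\sup_ke_k=\infty$, the sequence $(h_n)$ converges a.e.\ to some $h\in L^+(\mu)$, and $\int_X\theta(h)\,d\nu=1/2$. In particular $h\ne0$, and $A=\{h=\infty\}$ is not co-null. Choose a subsequence with $\nu(A\cap\{h_{n_j}<j^2\})\le2^{-j}$. Then $(h_{n_j}/j)$ is a null sequence for $A$, so $A$ is null by Lemma~\ref{lem:splitting}. Thus $h\in L^0(\mu)$, and $\av{h}_L=0$ by lower semicontinuity.
\end{proof}

\begin{remark}
For quadratic forms whose semigroups consist of kernel operators the ground state alternative is proved in \cite{Sch22}. The alternatives in \cite{PT07,Fis23} allow potentials that destroy convexity, so they are not special cases of Theorem~\ref{thm:ground state}. Proposition~\ref{prop:example} shows that (b) is false without an additional hypothesis.
\end{remark}

\subsection{The Green operator on integrable functions}

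For a transient bilinear Dirichlet form, $Gg$ is finite for all $g\in L^1_+(\mu)$. We now determine when this remains true, cf.\ \cite[Remark~4.20(a)]{SZ25}. The obstruction is measured by the {\em asymptotic perimeter}
$$P(B)=\lim_{t\to\infty}\frac{\cE_e(t1_B)}t=\sup_{t>0}\frac{\cE_e(t1_B)}t\in[0,\infty],\qquad B\subseteq X.$$
If $P(B)=0$, then $(n1_B)$ is a null sequence for $B$. In this case $B$ splits $\cE$ and $B\subseteq X_c$.

\begin{lemma}\label{lem:perimeter}
Let $B\subseteq X$.
\begin{enumerate}[(a)]
\item $\cE_e(u+k1_B)\le\cE_e(u)+kP(B)$ for all $u\in L^0(\mu)$ and $k>0$.
\item If $v_k\in L^0(\mu)$ and $v_k/k\to1_B$ a.e., then $P(B)\le\liminf_{k}\cE_e(v_k)/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): For $0<\varepsilon<1$ convexity gives
$$\cE_e((1-\varepsilon)u+k1_B)\le\cE_e(u)+\varepsilon\,\cE_e(\varepsilon^{-1}k1_B)\le\cE_e(u)+kP(B),$$
and we let $\varepsilon\to0$.

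(b): For $t>0$ we have $\cE_e(t1_B)\le\liminf_k\cE_e(tv_k/k)\le t\liminf_k\cE_e(v_k)/k$.
\end{proof}

\begin{theorem}[The set where $Gg$ is infinite]\label{thm:blowup}
Let $\cE$ be a nonlinear Dirichlet form and let $g\in L^1_+(\mu)$. Then $A=\{Gg=\infty\}$ minimizes
$$J(B)=P(B)-\int_Bg\,d\mu$$
among all $B\subseteq X$. In particular, $P(A)\le\int_Ag\,d\mu$.
\end{theorem}

\begin{proof}
We show $J(A\cap B)\le J(B)$ and $J(A\cup B)\le J(B)$ for all $B$. Applying the second inequality to $A\cap B$ then gives $J(A)\le J(A\cap B)\le J(B)$.

For the first inequality we apply Proposition~\ref{prop:super} to $f=k1_B$ and divide by $k$:
$$\frac1k\cE_e(k1_B\wedge Gg)+\int_B(1-Gg/k)_+\,g\,d\mu\le P(B).$$
As $k\to\infty$, Lemma~\ref{lem:perimeter}(b) yields $P(A\cap B)+\int_{B\setminus A}g\,d\mu\le P(B)$, as required.

For the second inequality we need two estimates. Let $v\in L^0(\mu)$ and $k>0$. We use \eqref{eq:BD2} with both functions equal to $v/2$ and with the normal contraction $C(t)=t\wedge(k-t)$. This gives
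\begin{equation}\label{eq:superadditive}
\cE_e(v\wedge k)+\cE_e((v-k)_+)\le\cE_e(v).
\end{equation}
Next, choose $g_n\in L^2_+(\mu)$ with $g_n\nearrow g$, fix $n$ and let $u=G_{1/n}g_n$. For $z\in L^2_+(\mu)$, \eqref{eq:subgradient} and $u\ge0$ imply $\cE(z\wedge u)\ge\cE(u)-\as{g_n,(u-z)_+}$. By submodularity,
\begin{equation}\label{eq:sub}
\cE_e(z\vee u)\le\cE_e(z)+\int_X(u-z)_+\,g_n\,d\mu.
\end{equation}
This extends to all $z\in L^0_+(\mu)$ by taking the absolute values of a recovery sequence and using dominated convergence.

We apply \eqref{eq:sub} to $z=(u-k)_++k1_B$. The function $v=z\vee u$ equals $u\vee k1_B$, and
$$(v-k)_+=(u-k)_+,\qquad(u-z)_+=1_{B^c}(u\wedge k).$$
Thus \eqref{eq:superadditive}, \eqref{eq:sub} and Lemma~\ref{lem:perimeter}(a) give
$$\cE_e(v\wedge k)+\cE((u-k)_+)\le\cE((u-k)_+)+kP(B)+\int_{B^c}(Gg\wedge k)\,g\,d\mu.$$
We cancel $\cE((u-k)_+)\le\cE(u)<\infty$ and let $n\to\infty$ to obtain
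$$\frac1k\cE_e\big((Gg\vee k1_B)\wedge k\big)\le P(B)+\int_{B^c}\frac{Gg\wedge k}k\,g\,d\mu.$$
Since $g$ is integrable, dominated convergence and Lemma~\ref{lem:perimeter}(b) yield $P(A\cup B)\le P(B)+\int_{A\setminus B}g\,d\mu$. This is the second inequality.
\end{proof}

\begin{corollary}[Finiteness of the Green operator]\label{cor:L1}
Let $\cE$ be a nonlinear Dirichlet form.
\begin{enumerate}[(a)]
\item For $g\in L^1_+(\mu)$ let
$$\lambda(g)=\inf\Big\{\frac{P(B)}{\int_Bg\,d\mu}\;\Big|\;\int_Bg\,d\mu>0\Big\}.$$
Then $G(tg)$ is finite a.e.\ if $0<t<\lambda(g)$, and infinite on a set of positive measure if $t>\lambda(g)$.
\item $Gg<\infty$ for all $g\in L^1_+(\mu)$ if and only if $P(B)=\infty$ whenever $\mu(B)>0$.
\item Assume that there are $b>a>1$ with $\cE(af)\ge b\,\cE(f)$ for all $f\in L^2(\mu)$. Then $\{Gg=\infty\}\subseteq X_c$ for all $g\in L^1_+(\mu)$, with equality if $g>0$. In particular, $\cE$ is subcritical if and only if $Gg<\infty$ for all $g\in L^1_+(\mu)$.
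\end{enumerate}
\end{corollary}

\begin{proof}
(a): Let $A=\{G(tg)=\infty\}$. If $t<\lambda(g)$, then $P(A)\le t\int_Ag\,d\mu$ forces $\int_Ag\,d\mu=0$, and hence $P(A)=0$. So $A$ splits $\cE$ and $1_AG(tg)=G(t1_Ag)=0$, which means that $A$ is null. If $t>\lambda(g)$, the minimum in Theorem~\ref{thm:blowup} for $tg$ is negative, so $A$ is not null.

(b): The condition on $P$ gives $\lambda(g)=\infty$ for all $g$. If it fails for some $B$, choose $g\in L^1_+(\mu)$ with $\int_Bg\,d\mu>P(B)$. Then $\lambda(g)<1$.

(c): The growth condition passes to $\cE_e$ via recovery sequences. It gives $aP(B)\ge bP(B)$, so $P$ only takes the values $0$ and $\infty$. By Theorem~\ref{thm:blowup} we have $P(\{Gg=\infty\})=0$, whence $\{Gg=\infty\}\subseteq X_c$. The rest follows from Theorem~\ref{thm:hopf}(d).
\end{proof}

\begin{remark}
Part (c) covers the variable exponent forms of \cite[Section~6]{SZ25} whose exponent has essential infimum $p_->1$; take $a=2$ and $b=2^{p_-}$. The number $\lambda(g)$ is a weighted Cheeger constant. For $1$-homogeneous functionals such as the total variation, it is well known that level sets of resolvents solve minimization problems for sets, see e.g.\ \cite{Bac13} for finite $X$. Theorem~\ref{thm:blowup} shows that at the level $\infty$ this persists without homogeneity.
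\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Forms on discrete spaces}

\begin{example}
Let $X$ be the vertex set of a connected locally finite graph with at least one edge, equipped with the counting measure. For each edge $\{x,y\}$ choose numbers $a_{xy},a_{yx}>0$ and an even convex function $\Phi_{xy}=\Phi_{yx}\colon\R\to[0,\infty)$ that vanishes at $0$ but not identically. Then
$$\cE(f)=\sum_{\{x,y\}}\Phi_{xy}\big(a_{xy}f(x)-a_{yx}f(y)\big)$$
is a nonlinear order preserving form, as each summand is one. In general it is not a nonlinear Dirichlet form, and for $\Phi_{xy}(t)=(|t|-1)_+^2$ it violates the weak $\Delta_2$-condition. If $\{x,y\}$ is an edge with $x\in A$ and $y\notin A$, then $f=t(1_{\{x\}}/a_{xy}+1_{\{y\}}/a_{yx})$ satisfies
$$\cE(1_Af)+\cE(1_{A^c}f)-\cE(f)=2\Phi_{xy}(t),$$
which is positive for large $t$. So $\cE$ is indecomposable. By Theorem~\ref{thm:ground state} it has either a strictly positive Hardy weight or a ground state.
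\end{example}

\begin{example}\label{ex:one point}
Let $X$ be a single point of mass $1$ and let $\cE(f)=|f|$. Then $G_\alpha g=(g-1)_+/\alpha$ for $g\ge0$. So $Gg=0$ for $g\le1$ and $Gg=\infty$ for $g>1$. This nonlinear Dirichlet form is subcritical, although $G$ only takes the values $0$ and $\infty$ and is not finite on $L^1_+(\mu)$.
\end{example}

\begin{example}\label{ex:two points}
On two points with the counting measure consider
$$\cE(f_1,f_2)=(f_1-f_2)_+^2+f_1^2.$$
This functional has all properties of a nonlinear Dirichlet form except symmetry. It is irreducible because $\cE(1,0)>\cE(1,1)$ and $\cE(0,-2)>\cE(-1,-2)$. For $g_1,g_2>0$ and small $\alpha$ we have $G_\alpha g=(g_1/(2+\alpha),g_2/\alpha)$, so $Gg=(g_1/2,\infty)$. Hence $\cE$ is neither critical nor subcritical.
\end{example}

\subsection{A critical form without ground state}

Let $X=\{0,1\}^\N$ and let $\mu$ be the product of the uniform distributions. Put
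$$\varphi_n(x)=5^{-n}\,7^{\,x_1+\dots+x_n},$$
and let $E_n$ be the operator that averages over the first $n$ coordinates. Since $1+7^2=2\cdot5^2$, we have $E_n(\varphi_n^2)=1$. Hence
$$Q_nf=\varphi_nE_n(\varphi_nf)$$
defines a positivity preserving orthogonal projection on $L^2(\mu)$. As $E_n$ is a finite average of measure preserving transformations, $Q_n$ also acts continuously on $L^0(\mu)$. We consider the bounded quadratic form
$$\cE(f)=\sum_{k=1}^\infty64^{-k}\av{f-Q_kf}^2=\sum_{k=1}^\infty64^{-k}\big(\av{f}^2-\as{f,Q_kf}\big).$$
It satisfies $\cE(|f|)\le\cE(f)$, which implies \eqref{eq:submodular} by the parallelogram identity. Recall that $h\in L^0_+(\mu)$ is {\em excessive} if $\cE(f\wedge h)\le\cE(f)$ for all $f\in L^2(\mu)$.

\begin{proposition}\label{prop:example}
The form $\cE$ is irreducible and critical, but $\ker\av{\cdot}_L=\{0\}$. Its only excessive function is $0$.
\end{proposition}

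\begin{proof}
Irreducibility: Let $A$ be invariant. Then $t\mapsto\cE(1_A+t1_{A^c})$ is minimal at $t=0$, so $\sum_k64^{-k}\as{1_A,Q_k1_{A^c}}=0$. Since $\varphi_k\ge5^{-k}$, this gives $\as{1_A,E_k1_{A^c}}=0$ for all $k$. We have $E_kf\to\int_Xf\,d\mu$ in $L^2(\mu)$ for functions of finitely many coordinates, and hence for all $f\in L^2(\mu)$. Therefore $\mu(A)\mu(A^c)=0$.

Criticality: We have $\av{\varphi_n}=1$ and $Q_k\varphi_n=\varphi_n$ for $k\le n$. Hence $\cE(\varphi_n)\le64^{-n}$. The functions $e_n=6^n\varphi_n$ satisfy
$$e_n\ge(6/5)^n\quad\text{and}\quad\av{e_n}_L=\cE(e_n)^{1/2}\le(3/4)^n,$$
so Theorem~\ref{thm:critical} applies.

The kernel: Let $\cE_e(h)=0$ and let $(f_j)$ be a recovery sequence for $h$. For each $n$ we have $\av{f_j-Q_nf_j}\to0$, so $h=Q_nh$ by continuity on $L^0(\mu)$. Thus $h=\varphi_nh_n$, where $h_n$ does not depend on $x_1,\dots,x_n$. Fix $r>0$. Given the coordinates beyond $n$, at most one value of $x_1+\dots+x_n$ leads to $r\le|h|<7r$. By Fubini's theorem,
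$$\mu(\{r\le|h|<7r\})\le2^{-n}\max_{0\le j\le n}\binom nj\longrightarrow0\qquad(n\to\infty).$$
As $r$ was arbitrary, $h=0$.

Excessive functions: If $h$ is excessive, then $e_n\wedge h\to h$ a.e.\ and $\cE(e_n\wedge h)\le\cE(e_n)\to0$. Hence $\cE_e(h)=0$, and so $h=0$.
\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item The example shows that condition (vi) of Theorem~\ref{thm:subcritical} does not characterize subcriticality of general order preserving forms, and that the sequence in Theorem~\ref{thm:critical}(iv) cannot be replaced by a ground state.
\item In \cite{Sch22} the word ``critical'' is reserved for forms with a ground state. It is shown there that an irreducible closed quadratic form with the first Beurling--Deny criterion is subcritical, or has a ground state, or has no nontrivial excessive function. Proposition~\ref{prop:example} shows that the third case occurs.
\item The construction is modelled on the nonsingular transformations of product spaces that admit no equivalent $\sigma$-finite invariant measure. The first transformation without such a measure is due to Ornstein \cite{Orn60}.
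\end{enumerate}
\end{remark}

\end{document}
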